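\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\df}[1]{\textbf{#1}}

\title{Connected subgraph arrangements over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and K\"uhne classified the free connected subgraph arrangements over the rationals. We classify them over every field. In odd characteristic their families are cut off at sharp thresholds, and in characteristic two new infinite families appear. Outside characteristic two all the free ones are inductively free, which proves a conjecture of Giordani, M\"oller, M\"ucksch and R\"ohrle; in characteristic two this fails. We also prove the conjecture of Cuntz and K\"uhne on integral roots for all but finitely many bridgeless graphs.
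\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field. We write $p$ for its characteristic if this is positive, and $p=\infty$ otherwise. For $I\subseteq[n]=\{1,\dots,n\}$ let $x_I=\sum_{i\in I}x_i$ be the corresponding sum of coordinates on $F^n$, and put $H_I=\ker x_I$.

\begin{definition}[{\cite[Def.~1.1]{CK}}]
Let $G$ be a simple graph on $[n]$. A nonempty set $I\subseteq[n]$ is \df{connected} if the induced subgraph $G[I]$ is connected, and \df{disconnected} otherwise. The \df{connected subgraph arrangement} of $G$ over $F$ is
\[
\A_G(F)=\{H_I\mid I\text{ is connected}\}.
\]
\end{definition}

The main theorem of Cuntz and K\"uhne \cite[Thm.~1.6]{CK} says that, for connected $G$, the arrangement $\A_G(\QQ)$ is free exactly when $G$ lies in one of the families (1)--(4) below. Since then, M\"ucksch, R\"ohrle and Wiesner \cite{MRW} have determined which $\A_G(\QQ)$ carry a free multiplicity. Giordani, M\"oller, M\"ucksch and R\"ohrle \cite{GMMR} have shown that the free $\A_G(\QQ)$ are accurate, and M\"uhlherr and Wiesner \cite{MW} have given a necessary condition for freeness in the setting of hypergraphs. These results all concern characteristic zero. A fixed free rational arrangement stays free modulo almost all primes \cite{PT}, but at a given prime freeness can be gained or lost.

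\begin{example}
The arrangement $\A_{K_4}(\QQ)$ of the complete graph $K_4$ is not free. In contrast, $\A_{K_4}(\FF_2)$ consists of all hyperplanes of $\FF_2^4$ and is free.

The arrangement $\A_{C_4}(\QQ)$ of the $4$-cycle is free. Over $\FF_3$ the four forms $x_I$ with $|I|=3$ sum to zero, and they define a localization which is not free.
\end{example}

Six families of graphs occur in our classification.
\begin{enumerate}
\item The \df{path} $P_n$ on the vertices $1,\dots,n$.
\item The \df{cycle} $C_n$, for $n\ge3$.
\item The \df{almost path} $A_{n,k}$, for $1<k<n$: join a new vertex $n+1$ to the vertex $k$ of $P_n$.
\item The \df{path with a triangle} $\Delta_{n,k}$, for $1\le k<n$: join a new vertex $n+1$ to the vertices $k$ and $k+1$ of $P_n$.
\item \df{Cliques with a tail}: take a complete graph and a disjoint path, and join one end of the path to a nonempty set of vertices of the complete graph.
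\item \df{Co-girth-five graphs}: connected graphs whose complement has no cycle of length three or four.
\end{enumerate}
A disconnected graph gives the product of the arrangements of its components, so we only consider connected graphs.

\begin{theorem}[Thms.~\ref{thm:four}, \ref{thm:two}, \ref{thm:convodd}, \ref{thm:convtwo}]\label{thm:main}
Let $G$ be a connected graph.
\begin{enumerate}
\item[(a)] If $p\ne2$, then $\A_G(F)$ is free if and only if $G$ is
\begin{itemize}
\item a path,
\item a cycle $C_n$ with $n\le p$,
\item an almost path $A_{n,k}$ with $\min\{k,n+1-k\}<p$, or
\item a path with a triangle $\Delta_{n,k}$ with $\min\{k,n-k\}+1<p$.
\end{itemize}
\item[(b)] If $p=2$, then $\A_G(F)$ is free if and only if $G$ is a cycle, a clique with a tail, or a co-girth-five graph.
\end{enumerate}
\end{theorem}

The theorem of Cuntz and K\"uhne is the case $p=\infty$. We determine the exponents in all cases. The proof also strengthens their theorem over $\QQ$, where the first part of the next statement is \cite[Conj.~1.5]{GMMR}.

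\begin{theorem}[Section~\ref{sec:ind}]\label{thm:ind}
If $p\ne2$, then every free arrangement $\A_G(F)$ is inductively free. If $p=2$ and $G$ is the complement of the Petersen graph, then $\A_G(F)$ is free but not inductively free.
\end{theorem}

The point behind the first part is that the families (3) and (4), like the cycles, give arrangements between the braid arrangement and the Shi arrangement. Such arrangements were studied in characteristic zero by Athanasiadis \cite{Ath}, whose induction we adapt.

Cuntz and K\"uhne further conjectured that $\A_G(\QQ)$ is free whenever its characteristic polynomial has only integral roots \cite[Conj.~1.10]{CK}. The analogue in characteristic two is false (Example~\ref{ex:roots}). In the other characteristics we prove the following, assuming only that the roots are real.

\begin{theorem}[Section~\ref{sec:roots}]\label{thm:roots}
There is an absolute constant $n_0$ with the following property. Let $p\ne2$, and let $G$ be a connected graph on $n\ge n_0$ vertices such that $\chi(\A_G(F),t)$ has only real roots. Then $G$ is a cycle, or some path in $G$ contains at least $n-n^{3/4}$ bridges of $G$. In particular, \cite[Conj.~1.10]{CK} holds for all but finitely many connected bridgeless graphs.
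\end{theorem}

We do not settle this conjecture in full. Our argument leaves out small graphs, and graphs that are close to a path in the above sense.

After the preliminaries in Section~\ref{sec:pre}, we prove freeness of the listed families in Sections~\ref{sec:four} and~\ref{sec:two}, and exclude all other graphs in Section~\ref{sec:conv}. Sections~\ref{sec:ind} and~\ref{sec:roots} deal with inductive freeness and with the roots.

\section{Preliminaries}\label{sec:pre}

\subsection{Freeness}
We follow \cite{OT}, writing $\A_X$ for a localization, $\A^H$ for a restriction, and $\chi(\A,t)$ for the characteristic polynomial. An arrangement is \df{free} if its module of logarithmic derivations is free, and its \df{exponents} are then the degrees of a homogeneous basis. The following facts hold over every field.

\begin{theorem}[{\cite[Thms.~4.37, 4.137, 4.51]{OT}}]\label{thm:terao}
Let $\A$ be an arrangement in $F^n$.
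\begin{enumerate}
\item If $\A$ is free, then so are its localizations, and its exponents are the roots of $\chi(\A,t)$.
\item For $H\in\A$, any two of the following imply the third: $\A$ is free with exponents $(d_1,\dots,d_n)$; $\A\setminus\{H\}$ is free with exponents $(d_1,\dots,d_{n-1},d_n-1)$; $\A^H$ is free with exponents $(d_1,\dots,d_{n-1})$.
\end{enumerate}
\end{theorem}

An arrangement $\A$ is \df{inductively free} if it is empty, or if for some $H\in\A$ both $\A\setminus\{H\}$ and $\A^H$ are inductively free with exponents as in (2). We need the usual supersolvable case, see \cite[Thm.~4.58]{OT}.

\begin{lemma}\label{lem:ss}
Let $\pi_j$ be the set of hyperplanes of $\A$ whose last occurring variable is $x_j$. Suppose that, for each $j$, the intersection of any two members of $\pi_j$ lies in a member of $\pi_1\cup\dots\cup\pi_{j-1}$. Then $\A$ is inductively free with exponents $(|\pi_1|,\dots,|\pi_n|)$.
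\end{lemma}
\begin{proof}
Use induction on $n$ and add the members of $\pi_n$ one at a time. Each restriction is isomorphic to the arrangement $\pi_1\cup\dots\cup\pi_{n-1}$ in $F^{n-1}$.
\end{proof}

In particular, the braid arrangement $\A_{P_n}(F)$ is inductively free with exponents $(1,\dots,n)$.

\subsection{0/1-Arrangements}
A \df{$0/1$-arrangement} consists of hyperplanes of the form $H_I$. Three of them form a \df{circuit-triple} if their intersection has codimension two. Over $\QQ$ the next lemma is \cite[Lem.~2.10]{CK}.

\begin{lemma}\label{lem:triples}
Let $I_1,I_2,I_3\subseteq[n]$ be distinct and nonempty. For $p=2$ they give a circuit-triple if and only if $I_3=I_1\triangle I_2$. For $p\ne2$ they do so if and only if one of them is the disjoint union of the other two.
\end{lemma}
\begin{proof}
The conditions are clearly sufficient. Conversely, in a nontrivial relation $\sum c_ix_{I_i}=0$ all $c_i$ are nonzero, so no element lies in exactly one of the sets. As the sets differ, some element lies in exactly two, which gives $c_i+c_j=0$ for some $i\ne j$. Hence no element lies in all three, and $I_3=I_1\triangle I_2$. If the sets meet pairwise, then $c_i+c_j=0$ for all $i\ne j$, which forces $p=2$.
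\end{proof}

\begin{lemma}\label{lem:moments}
Let $\A$ be a $0/1$-arrangement in $F^n$ with $N$ hyperplanes and $T$ circuit-triples. The roots $d_1,\dots,d_n$ of $\chi(\A,t)$ satisfy
\[
\sum d_i=N,\qquad \sum d_i^2=N+2T.
\]
If $T=0$ and $N$ exceeds the rank of $\A$, then $\A$ is not free.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:triples}, at most three hyperplanes contain a given subspace of codimension two. Thus $\chi(\A,t)=t^n-Nt^{n-1}+\bigl(\binom N2-T\bigr)t^{n-2}-\cdots$, which gives the identities. If $\A$ is free and $T=0$, then the $d_i$ are integers with $\sum d_i(d_i-1)=0$. So $N$ is the number of nonzero roots, which is the rank.
\end{proof}

\subsection{Graphs}
A \df{neighbor} of a vertex set $P$ is a vertex outside $P$ that is adjacent to a vertex of $P$. Given disjoint connected sets $I_1,\dots,I_k$ of $G$, join $i\neq j$ whenever $G$ has an edge between $I_i$ and $I_j$. The resulting graph on $[k]$ is an \df{induced minor} of $G$.

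\begin{lemma}\label{lem:grow}
Let $u$ be a vertex of a connected graph which is not a path with end $u$. Then some connected set containing $u$ has at least two neighbors.
\end{lemma}
\begin{proof}
Otherwise, starting from $\{u\}$ and repeatedly adding the unique neighbor exhibits the graph as a path with end $u$.
\end{proof}

\section{Cycles, almost paths, and paths with a triangle}\label{sec:four}

Let $m,n\ge0$. For $0\le i\le n$ let $U_i$ be a final segment of $\{i+1,\dots,n\}$, possibly empty. Let $\cS(m;U_0,\dots,U_n)$ be the arrangement in $F^{n+1}$, with coordinates $z,y_1,\dots,y_n$, defined by $z$ and the forms
\begin{align*}
&y_j-cz\quad(j\in[n],\ 0\le c\le m), && y_j-(m+1)z\quad(j\in U_0),\\
&y_j-y_i\quad(1\le i<j\le n), && y_j-y_i-z\quad(i\in[n],\ j\in U_i).
\end{align*}
For $p=\infty$ the following result and its proof go back to Athanasiadis \cite{Ath}. What we add is that the quantity $m+r$ controls the characteristic.

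\begin{proposition}\label{prop:shi}
Let $r$ be the number of nonempty sets among $U_0,\dots,U_n$. If $m+r<p$, then $\cS(m;U_0,\dots,U_n)$ is inductively free with exponents $(1,e_1,\dots,e_n)$, where
\[
e_j=m+1+(n-j)+|\{i\mid j\in U_i\}|.
\]
\end{proposition}
\begin{proof}
We use induction on $n$ and then on the number of hyperplanes. The case $n=0$ is trivial. If $m=r=0$, we have the product of a braid arrangement and one hyperplane, and the claim holds.

In all other cases we may assume $U_0\ne\emptyset$. Indeed, suppose $U_0=\emptyset$. If $m\ge1$, then replacing $(m,U_0)$ by $(m-1,[n])$ gives the same arrangement. If $m=0$, let $i$ be minimal with $U_i\ne\emptyset$. Then $i$ lies in none of the sets $U_h$. Passing to the coordinates $y_i'=-y_i$ and $y_j'=y_j-y_i$ for $j\ne i$ therefore just interchanges $U_0$ and $U_i$. Neither operation changes $m+r$ or the $e_j$.

Put $k=\min U_0$ and $H=\ker(y_k-(m+1)z)$. Since $m+1\le m+r<p$, the elements $0,1,\dots,m+1$ of $F$ are distinct. So deleting $H$ amounts to replacing $U_0$ by $U_0\setminus\{k\}$. By induction the deletion is inductively free, with $e_k$ lowered by one and the other exponents unchanged.

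On $H$ we eliminate $y_k$. The forms $y_k-cz$ with $c\le m$ become nonzero multiples of $z$. Up to sign, the forms
\[
y_j-y_k\ \ (j\ne k),\qquad y_j-y_k-z\ \ (j\in U_k),\qquad y_k-y_i-z\ \ (i\geq 1,\ k\in U_i)
\]
become $y_j-(m+1)z$, $y_j-(m+2)z$ and $y_i-mz$, respectively. Hence the restriction is of the same kind, on the ordered index set $[n]\setminus\{k\}$. It has $m+1$ in place of $m$, the set $U_k$ in place of $U_0$, and the sets $U_i\setminus\{k\}$ for $i\ne0,k$. At most $r-1$ of these sets are nonempty, so the induction hypothesis applies.

In the formula for $e_j$, the increase of $m$ is compensated by the loss of the later index $k$ if $j<k$, and by the loss of the set $U_0\ni j$ if $j>k$. So the restriction is inductively free with exponents $1$ and $e_j$ for $j\ne k$. Theorem~\ref{thm:terao}(2) finishes the proof.
\end{proof}

\begin{theorem}\label{thm:four}
The arrangement $\A_G(F)$ is inductively free in the following cases.
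\begin{center}
\begin{tabular}{lll}
\toprule
$G$ & Condition & Exponents\\
\midrule
$C_{n+1}$ & $n<p$ & $(1,n+1,\dots,n+1)$\\
$A_{n,k}$ & $k<p$ & $(1,\ k+1,\dots,n+1,\ n-k+2,\dots,n)$\\
$\Delta_{n,k}$ & $k+1<p$ & $(1,\ k+2,\dots,n+1,\ n-k+2,\dots,n+1)$\\
\bottomrule
\end{tabular}
\end{center}
Consequently, all arrangements listed in Theorem~\ref{thm:main}(a) are inductively free.
\end{theorem}
\begin{proof}
Each graph consists of $P_n$ and one more vertex $n+1$. Put $y_j=x_1+\dots+x_j$ for $0\le j\le n$. The connected sets avoiding $n+1$ are the intervals $\{i+1,\dots,j\}$ with $0\le i<j\le n$, and their forms are $y_j-y_i$.

For $C_{n+1}$ put $z=x_{[n+1]}$. The other connected sets are $[n+1]$ and the complements of the intervals. We obtain $\cS(0;U_0,\dots,U_n)$ with $U_i=\{i+1,\dots,n\}$, so $r=n$.

For $A_{n,k}$ put $z=-x_{n+1}$. The other connected sets are $\{n+1\}$ and its unions with the intervals satisfying $i<k\le j$. We obtain $\cS(0;U_0,\dots,U_n)$ with $U_i=\{k,\dots,n\}$ for $i<k$ and $U_i=\emptyset$ otherwise, so $r=k$.

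For $\Delta_{n,k}$ the condition becomes $i\le k\le j$. The only change is $U_k=\{k+1,\dots,n\}$, so $r=k+1$.

Now apply Proposition~\ref{prop:shi}. For the last assertion use $A_{n,k}\cong A_{n,n+1-k}$ and $\Delta_{n,k}\cong\Delta_{n,n-k}$.
\end{proof}

\section{Cliques with a tail and co-girth-five graphs}\label{sec:two}

In this section $p=2$. We identify subsets of $[n]$ with vectors in $\FF_2^n$, so that $I+J=I\triangle J$. For $X\subseteq\FF_2^n\setminus\{0\}$ put $\cP_X=\{H_I\mid I\ne0,\ I\notin X\}$. The set $X$ is a \df{cap} if no three of its elements sum to zero. The next lemma is a special case of a theorem of Yoshinaga \cite{Yos}, and the short proof follows his argument.

\begin{lemma}\label{lem:cap}
If $X$ is a cap, then $\cP_X$ is free with exponents $(1,2,4,\dots,2^{n-2},\ 2^{n-1}-|X|)$.
\end{lemma}
\begin{proof}
For $X=\emptyset$ use Lemma~\ref{lem:ss}. Otherwise let $I\in X$. Every pair $\{J,J+I\}$ with $J\ne0,I$ has a member outside $X$. Hence the restriction of $\cP_{X\setminus\{I\}}$ to $H_I$ is the arrangement $\cP_\emptyset$ in dimension $n-1$. The claim follows from Theorem~\ref{thm:terao}(2) by induction on $|X|$.
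\end{proof}

\begin{theorem}\label{thm:two}
For $p=2$ the arrangement $\A_G(F)$ is free in the following cases.
\begin{enumerate}
\item $G=C_{n+1}$. The exponents are $(1,2,4,6,\dots,2n)$.
\item $G$ is a clique on $k$ vertices with a tail $v_1,\dots,v_r$, where $v_1$ is joined to $s\ge1$ vertices of the clique. The exponents are $(1,2,4,\dots,2^{k-1},\ d+1,\dots,d+r)$ with $d=2^k-2^{k-s}$.
\item $G$ is a co-girth-five graph on $n$ vertices with complement $\Gamma$. The exponents are $(1,2,4,\dots,2^{n-2},\ 2^{n-1}-\sigma)$ with $\sigma=\sum_v(2^{\deg_\Gamma v}-1)-|E(\Gamma)|$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) In the coordinates $z,y_1,\dots,y_n$ from the proof of Theorem~\ref{thm:four}, the forms are $z$ and $y_j+y_i+cz$ with $0\le i<j\le n$ and $c\in\FF_2$. The sum of two forms with the same $j$ is an earlier form, so Lemma~\ref{lem:ss} applies.

(2) Order the vertices with the clique first, followed by $v_1,\dots,v_r$. The connected sets with last vertex $v_j$ are the $j$ sets $\{v_i,\dots,v_j\}$ and the $d$ sets $Q\cup\{v_1,\dots,v_j\}$, where $Q$ lies in the clique and contains a neighbor of $v_1$. The sum of two of these is a subpath of the tail, a subset of the clique, or a set $Q\cup\{v_1,\dots,v_{i-1}\}$, so it is connected. The corresponding statement within the clique is clear, and Lemma~\ref{lem:ss} applies.

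(3) A set $I$ is disconnected in $G$ if and only if $\Gamma[I]$ has a spanning complete bipartite subgraph with nonempty sides. As $\Gamma$ has no cycles of length three or four, this means that $\Gamma[I]$ is a star with at least one edge. There are $\sigma$ such sets. By Lemma~\ref{lem:cap} it suffices to show that they form a cap.

Three stars with sum zero can be written as $P\cup Q$, $Q\cup R$, $P\cup R$ with $P,Q,R$ disjoint. None of $P,Q,R$ is empty, because a star has no two disjoint edges. By symmetry we may assume that a center $c$ of $Q\cup R$ lies in $Q$. The star $P\cup R$ has an edge $uw$ with $u\in P$ and $w\in R$. The star $P\cup Q$ contains a path of length at most two from $c$ to $u$. Together with $uw$ and $wc$, this path is a cycle of length three or four in $\Gamma$, a contradiction.
\end{proof}

\section{Converse direction of the proof}\label{sec:conv}

\subsection{Localizations}
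The reductions in \cite[Lems.~6.2, 6.4]{CK} work over every field.

\begin{lemma}\label{lem:minor}
If $\A_G(F)$ is free and $G'$ is an induced minor of $G$, then $\A_{G'}(F)$ is free.
\end{lemma}
\begin{proof}
Let $G'$ be given by $I_1,\dots,I_k$, and put $X=H_{I_1}\cap\dots\cap H_{I_k}$. Then $H_I\supseteq X$ if and only if $I$ is a union of some of the $I_j$. So, in the coordinates $x_{I_1},\dots,x_{I_k}$, the localization at $X$ is the product of $\A_{G'}(F)$ with an empty arrangement.
\end{proof}

\subsection{Characteristic different from two}

\begin{theorem}\label{thm:convodd}
If $p\ne2$, $G$ is connected and $\A_G(F)$ is free, then $G$ is one of the graphs in Theorem~\ref{thm:main}(a).
\end{theorem}
\begin{proof}
\emph{Step 1.} We show that the eight obstructions of \cite{CK} persist. The table lists their numbers $n$ of vertices, $N$ of connected sets and $T$ of circuit-triples. By Lemma~\ref{lem:triples} these do not depend on $p\ne2$. They can be counted directly or read off from \cite[Prop.~6.5]{CK}.
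\begin{center}\small
\begin{tabular}{llrrrrr}
\toprule
 & & $n$ & $N$ & $T$ & $(N-1)^2$ & $(n-1)(N-1+2T)$\\
\midrule
$G_1$ & $K_4$ minus an edge & 4 & 14 & 21 & 169 & 165\\
$G_2$ & $K_4$ & 4 & 15 & 25 & 196 & 192\\
$G_3$ & the star $K_{1,4}$ & 5 & 20 & 32 & 361 & 332\\
$G_4$ & $G_3$ plus an edge & 5 & 21 & 37 & 400 & 376\\
$G_5$ & $G_3$ plus two disjoint edges & 5 & 22 & 42 & 441 & 420\\
$G_6$ & $C_4$ with one leaf attached & 5 & 21 & 39 & 400 & 392\\
$G_7$ & $C_3$ with a leaf at each vertex & 6 & 29 & 63 & 784 & 770\\
$G_8$ & $K_{1,3}$ with each edge subdivided & 7 & 36 & 84 & 1225 & 1218\\
\bottomrule
\end{tabular}
\end{center}
One root of the characteristic polynomial is $1$. If the others were real, Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality would give $(N-1)^2\le(n-1)(N-1+2T)$. So none of the eight arrangements is free, and no $G_i$ is an induced minor of $G$.

\emph{Step 2.} It follows as in \cite[Thm.~6.7]{CK} that $G$ lies in one of the families (1)--(4). We include the argument. As $G_1$ and $G_2$ are excluded, no two vertices are joined by three internally disjoint paths. As $G_1,\dots,G_5$ are excluded, no connected set has four neighbors. If $G$ has a cycle of length at least four, then $G$ equals that cycle, since $G_6$ is excluded.

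If $G$ has a triangle, deleting its edges leaves three components. By Lemma~\ref{lem:grow} each is a path ending in the triangle, since otherwise some connected set would have four neighbors. As $G_7$ is excluded, $G$ is a path with a triangle. In the same way, a tree other than a path consists of three paths glued at a common end. As $G_8$ is excluded, it is an almost path.

\emph{Step 3.} Suppose that $p<\infty$ and that $G$ violates the bound in Theorem~\ref{thm:main}(a). Then it has $C_{p+1}$, $\Delta_{2p-2,p-1}$ or $A_{2p-1,p}$ as an induced minor. For each of these graphs consider the hyperplanes containing $(1,\dots,1)$, that is, the $H_I$ with $p\mid|I|$. They form a localization whose rank is less than the number of vertices.
\begin{itemize}
\item For $C_{p+1}$ there are $p+1$ such sets, all of size $p$.
\item For $\Delta_{2p-2,p-1}$ there are $2p-1$ such sets, all of size $p$: there are $p-1$ intervals and $p$ sets containing the extra vertex.
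\item For $A_{2p-1,p}$ there are $2p$ such sets: the whole vertex set, $p$ intervals of size $p$, and $p-1$ sets of size $p$ containing the extra vertex. All contain the vertex $p$.
\end{itemize}
In each case the number of hyperplanes equals the number of vertices, and by Lemma~\ref{lem:triples} there is no circuit-triple. By Lemma~\ref{lem:moments} the localization is not free, a contradiction.
\end{proof}

\subsection{Characteristic two}
Two disjoint edges $ab$ and $cd$ are \df{separated} if no edge joins $\{a,b\}$ to $\{c,d\}$.

\begin{lemma}\label{lem:obstr}
Let $p=2$ and let $\A_G(F)$ be free. Then none of the following exists.
\begin{enumerate}
\item[(i)] Connected sets $Y$, $Y+I$, $Y+J$, $Y+I+J$ such that $I$, $J$, $I+J$ are disconnected.
\item[(ii)] A connected set with three pairwise nonadjacent neighbors $a,b,c$.
\item[(iii)] A connected set with neighbors $a,b,c,d$ such that $ab$ and $cd$ are separated edges.
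\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the four connected sets give a localization of rank three without circuit-triples, which contradicts Lemma~\ref{lem:moments}. In (ii) and (iii) let $Y$ be the given set. Apply (i) with $I=\{a,b\}$, $J=\{a,c\}$ in case (ii), and with $I=\{a,c\}$, $J=\{b,d\}$ in case (iii).
\end{proof}

\begin{theorem}\label{thm:convtwo}
If $p=2$, $G$ is connected and $\A_G(F)$ is free, then $G$ is a cycle, a clique with a tail, or a co-girth-five graph.
\end{theorem}
\begin{proof}
Assume that $G$ is not a co-girth-five graph. The labels (i)--(iii) refer to Lemma~\ref{lem:obstr}.

\emph{Step 1: if $G$ has a leaf, it is a clique with a tail.} This is clear for a path. Otherwise walk from the leaf to the first vertex $u$ of degree at least three, and let $G'$ be $G$ without the vertices passed before $u$. Every connected set of $G'$ containing $u$ has the predecessor of $u$ as a neighbor. So by (ii) its neighbors in $G'$ are pairwise adjacent.

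Let $S$ and $R$ be the sets of vertices of $G'$ at distance one and two from $u$. Then $|S|\ge2$. Applying the observation to $\{u\}$ and to the sets $\{u,s\}$ with $s\in S$, we find in turn that $S$ is a clique, that every vertex of $R$ is adjacent to all of $S$, and that $R$ is a clique. Suppose that $q\in R$ is adjacent to a vertex $q'$ at distance three from $u$. For distinct $s,s'\in S$, the set $\{u,s,q\}$ then has the nonadjacent neighbors $s'$ and $q'$, which is impossible. Thus $G$ is the clique $S\cup R$ with a tail.

From now on $G$ has no leaf, and we show that it is a cycle.

\emph{Step 2: $G$ is $2$-connected.} Suppose that $A$ and $B$ are distinct components of $G-u$. Apply Lemma~\ref{lem:grow} to $G[A\cup\{u\}]$ and to $G[B\cup\{u\}]$, and take the union of the two sets obtained. It is connected and has two neighbors in $A$ and two in $B$. This contradicts (ii) or (iii).

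\emph{Step 3: $G$ has two separated edges.} If the complement of $G$ has no triangle, then it has an induced $4$-cycle, and the claim follows. Otherwise $G$ has pairwise nonadjacent vertices $u,v,w$. By (ii), no component of $G-\{u,v,w\}$ is adjacent to all three. Since $G$ is connected, after renaming there are a component with neighbors exactly $u,v$ and a component with neighbors exactly $v,w$. An edge from $u$ to the first and an edge from $w$ to the second are separated.

\emph{Step 4: $G$ has an induced cycle of length at least six.} Let $ab$ and $cd$ be separated. By Menger's theorem we may assume that there are disjoint paths from $a$ to $c$ and from $b$ to $d$. Their interiors are nonempty and lie in components $P$ and $Q$ of $G-\{a,b,c,d\}$, respectively. By (iii) we have $P\ne Q$.

Suppose that $b$ is a neighbor of $P$. If neither $a$ nor $c$ is a neighbor of $Q$, then $a$, $c$ and a vertex of $Q$ adjacent to $b$ are pairwise nonadjacent neighbors of $P\cup\{b\}$, contrary to (ii). Otherwise the union of $P\cup Q$ with each of
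\[
\{a,b\},\quad\{b,d\},\quad\{a,c\},\quad\{c,d\}
\]
is connected. This contradicts (i) with $I=\{a,d\}$ and $J=\{b,c\}$. So $b$ is not a neighbor of $P$. By symmetry, the neighbors of $P$ are exactly $a,c$, and those of $Q$ are exactly $b,d$. Shortest paths from $a$ to $c$ through $P$ and from $b$ to $d$ through $Q$, together with $ab$ and $cd$, form the required cycle.

\emph{Step 5: $G$ equals this cycle.} Otherwise $G$ has an induced minor consisting of an induced hexagon $v_1,\dots,v_6$ and a neighbor $w$ of it. By Lemma~\ref{lem:minor}, (ii) applies to this minor. Suppose that $w$ is adjacent to neither of two nonadjacent vertices $v_i,v_j$. Then one of the two arcs strictly between them has the neighbors $v_i,v_j,w$, contrary to (ii). So we may assume that $w$ is adjacent to $v_1,\dots,v_4$. But then $\{w,v_1\}$ has the neighbors $v_2,v_4,v_6$, again contrary to (ii).
\end{proof}

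This completes the proof of Theorem~\ref{thm:main}.

\begin{cor}
For connected $G$, the arrangement $\A_G(F)$ is free over every field if and only if $G$ is a path or a graph $\Delta_{n,1}$.
\end{cor}
\begin{proof}
These graphs occur in Theorem~\ref{thm:main} for every $p$. The only other graphs allowed for $p=3$ are almost paths, and Lemma~\ref{lem:obstr}(ii) excludes those for $p=2$.
\end{proof}

By \cite[Thm.~1.8]{CK}, these are also exactly the graphs for which $\A_G(\QQ)$ is factored.

\section{Inductively free arrangements}\label{sec:ind}

The first part of Theorem~\ref{thm:ind} follows from Theorems~\ref{thm:four} and~\ref{thm:convodd}. For the second part we use a result of Bruen and Wehlau, based on work of Davydov and Tombak.

\begin{theorem}[{\cite[Thm.~3.16]{BW}, see \cite[Thm.~1.2]{Tid}}]\label{thm:caps}
If $X\subseteq\FF_2^n\setminus\{0\}$ is a cap with $|X|>2^{n-2}$, then some linear map $\FF_2^n\to\FF_2^2$ vanishes nowhere on $X$.
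\end{theorem}

\begin{proposition}
Let $p=2$ and let $G$ be the complement of the Petersen graph $\Gamma$. Then $\A_G(F)$ is free with exponents $(1,2,4,\dots,256,457)$, but it is not inductively free.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:two}(3) and its proof, $\A_G(F)=\cP_{X_0}$ is free with these exponents, where $X_0\subseteq\FF_2^{10}$ is the cap formed by the $55$ stars of $\Gamma$.

Suppose that it is inductively free, and delete hyperplanes according to the definition until none is left. At some point we pass from $\cP_X$ to $\cP_{X\cup\{I\}}$, where $X\supseteq X_0$ is a cap and $X\cup\{I\}$ is not. Let $y\ge1$ be the number of pairs $\{J,J+I\}$ contained in $X$. Then
\[
|\cP_X|-|\cP_X^{H_I}|=(2^{10}-1-|X|)-(2^9-1-y)=2^9-|X|+y
\]
is an exponent of $\cP_X$. It differs from $2^9-|X|$, so it is at most $2^8$ by Lemma~\ref{lem:cap}. Hence $|X|>2^8$, and Theorem~\ref{thm:caps} gives a map $f$ from the vertices to $\FF_2^2$ with nonzero sum on every star.

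The values of $f$ at the three $\Gamma$-neighbors of a vertex $v$ are linearly dependent. So their sums over nonempty subsets fill their whole span, and $f(v)$ lies outside this span. Thus $f$ is nowhere zero and each of these spans is a line. It follows that the neighbors of $v$ share one value, which differs from $f(v)$. This is impossible along a $5$-cycle of $\Gamma$.
\end{proof}

\section{Roots of the characteristic polynomial}\label{sec:roots}

\begin{example}\label{ex:roots}
Let $p=2$, and let $G$ consist of two copies of $K_4$ sharing an edge. The other four vertices form separated edges $ab$ and $cd$, so $\A_G(F)$ is not free by Lemma~\ref{lem:obstr}(iii).

The disconnected sets are the nine subsets of $\{a,b,c,d\}$ meeting both edges. In the projective space of $\FF_2^6$ they contain six lines and no plane. For $j\le3$ the kernel of any linear map $\FF_2^6\to\FF_2^j$ therefore contains a connected set. Counting points over $\FF_{2^j}$ \cite[Thm.~2.69]{OT} shows that $2,4,8$ are roots of $\chi$, besides $1$. The projective space has $651$ lines, with $31$ through each point. So $N=54$ and $T=651-(9\cdot31-\binom92+6)=402$. Lemma~\ref{lem:moments} determines the last two roots, and
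\[
\chi(\A_G(F),t)=(t-1)(t-2)(t-4)(t-8)(t-17)(t-22).
\]
\end{example}

From now on $p\ne2$, and $G$ is a connected graph on $n\ge3$ vertices with $N$ connected sets. Put $\lambda=\log_2N$. All asymptotic estimates are for $n\to\infty$ and are uniform in $G$. We use three facts.
\begin{enumerate}
\item[(A)] We have $N\ge\binom{n+1}2$, by counting paths in a spanning tree. Hence $N/n\ge2^{(\lambda-1)/2}$.
\item[(B)] A connected set has at most $\lambda$ neighbors, since any set of them can be added to it.
\item[(C)] At most $4\lambda$ vertices have degree different from two. Indeed, if there are $s$ of them, then some spanning tree has at least $(s-2)/4+2$ leaves \cite[Thm.~1]{BK}. Deleting any set of its leaves gives a connected set.
\end{enumerate}

\begin{proposition}\label{prop:pairs}
The number of pairs $\{A,B\}$ of disjoint connected sets joined by at least two edges is $o(N^2/n)$.
\end{proposition}
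\begin{proof}
By (B), some vertex $v$ is a neighbor of at most $\lambda N/n$ connected sets. Let $K=\lceil\lambda^2\rceil$. Let $W$ be the set of vertices within distance $K$ of $v$ or of a vertex of degree different from two. By (B) and (C) we have $|W|\le(4\lambda+1)(\lambda K+1)$.

For each pair $\{A,B\}$ fix a vertex $x\in A\cup B$ closest to $v$, and name the sets so that $x\in A$. Either $x=v$, or $x$ has a neighbor outside $A\cup B$. Call a connected set $J$ \emph{admissible} for the pair if $v$ is a neighbor of $J$ and
\[
B=\{u\in J\setminus A\mid \operatorname{dist}(v,u)\ge\operatorname{dist}(v,A)\}.
\]
Since $A$ and $J$ determine $B$, the number of pairs with at least $K$ admissible sets is at most
\[
\frac{N\cdot\lambda N/n}{K}\le\frac{N^2}{\lambda n}=o(N^2/n).
\]

Let $Z$ be the set of vertices of $A$ adjacent to $B$. Follow a shortest path from $v$ to $x$ by any path in $A$ from $x$ to $Z$, and let $P$ be the resulting path. Then $(P\cup B)\setminus\{v\}$ is admissible. It stays admissible when vertices of $A\setminus P$ are added, as long as it stays connected. We may choose $P$ to meet $Z$ only once, so there are at least $2^{|Z|-1}$ admissible sets.

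We claim that there are at least $K$ admissible sets if some $z_1\in Z$ lies outside $W$. Walk from $z_1$ away from a neighbor in $B$, through $z_2,\dots,z_{K+1}$. The vertices $z_1,\dots,z_{K+1}$ have degree two and differ from $v$. They are distinct because $G$ is connected. Suppose that they do not all lie in $A$. Then $A=\{z_1,\dots,z_i\}$ for some $i\le K$, and both edges leaving $A$ end in $B$, contrary to the choice of $x$.

So they all lie in $A$, and again by the choice of $x$ we have $x\notin\{z_1,\dots,z_K\}$. The set $A\setminus\{z_1,\dots,z_K\}$ is connected and contains an end of a second edge between $A$ and $B$. Hence $P$ can be chosen to avoid $z_1,\dots,z_K$. Adding $\{z_1,\dots,z_i\}$ for $1\le i\le K$ proves the claim.

A pair with fewer than $K$ admissible sets therefore satisfies $Z\subseteq W$ and $|Z|\le1+\log_2K$. Given $A\cup B$ and $Z$, there are at most $\lambda$ choices for $B$, since $B$ is a component of $G[(A\cup B)\setminus Z]$ adjacent to every vertex of $Z$. So the number of these pairs is at most
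\[
N\lambda\,|W|^{1+\log_2K}=N\cdot2^{O((\log\lambda)^2)},
\]
which is $o(N^2/n)$ by (A).
\end{proof}

Real-rootedness enters only through the leading coefficients of $\chi$, an idea also used by Kung and Royle \cite{KR} for flow polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
By Lemma~\ref{lem:triples}, the circuit-triples correspond to pairs of disjoint connected sets joined by at least one edge. A pair joined by exactly one edge is determined by its union $I$ and a bridge of $G[I]$, and $G[I]$ has at most $|I|-1$ bridges. Since the roots are real, Lemma~\ref{lem:moments}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:pairs} give
\begin{equation}\label{eq:main}
N^2\le n(N+2T)\le2n\sum_{I\text{ connected}}|I|+o(N^2).
\end{equation}
In particular $N\le3n^2$ for large $n$, and $\lambda=O(\log n)$.

Suppose that $G$ is not a cycle. Its edges are partitioned into \emph{threads}, the maximal paths (possibly with equal ends) whose inner vertices have degree two. By (B) and (C) there are $O(\log^2n)$ threads. Call a thread \emph{long} if it has at least $2n^{2/3}$ inner vertices. For large $n$ the long threads together contain at least $n-n^{3/4}$ edges.

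We claim that no long thread lies on a cycle. Otherwise let $C$ be a shortest cycle through it, so that $C$ is induced. Order the vertices outside $C$ so that each is adjacent to $C$ or to an earlier one. Deleting from $C$ a subpath of inner vertices of the thread, and adding an initial segment of this order, gives a connected set. Thus $2n^{4/3}(n-|C|)\le N$, and $|C|=n-o(n)$.

The cycle $C$ has $|C|$ arcs of each size $1,\dots,|C|-1$. Hence
\[
\sum_{I\text{ connected}}(n-|I|)\ge\bigl(\tfrac12-o(1)\bigr)n^3.
\]
With $\xi=N/n^2$, inequality \eqref{eq:main} now yields $\xi^2\le2\xi-1+o(1)$, that is, $\xi=1+o(1)$. On the other hand, $C$ is induced and $G\ne C$, so some vertex $w\notin C$ is adjacent to a vertex $u\in C$. Adding $w$ to the arcs through $u$ gives $\binom{|C|}2$ further connected sets. So $\xi\ge\frac32-o(1)$, a contradiction.

Therefore the long threads consist of bridges. Contracting all other edges gives a tree made of these threads. If three of them met at a vertex of this tree, then adding initial segments of the three to the corresponding connected set of $G$ would give $(2n^{2/3})^3>N$ connected sets. So the tree is a path, and one path of $G$ contains all the long threads.

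Finally, a bridgeless graph satisfying the conclusion is a cycle, and its arrangement over $\QQ$ is free.
\end{proof}

\end{document}
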